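# The Gibbs factorial and the canonical distribution from the second law in small thermodynamic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all equilibrium distributions and free energies of small classical systems of identical particles that obey two conditions: the minimum work principle for processes driven by pair potentials, and additivity under decomposition. No ensemble, temperature, or Gibbs–Helmholtz relation is assumed, and the particle number may be bounded by any $N_*\ge2$. The solutions are exactly the mixtures of canonical distributions over a system-independent law of the temperature. The free energy is the same mixture of $-k_{\rm B}T\log(Z/N!)$, up to a term proportional to $N$. Thus every solution contains the Gibbs factorial. If additivity holds only within an error $\varepsilon$, the formula holds within $13\varepsilon$, uniformly in $N$. The derivation rests on showing that pair potentials suffice to rearrange the phase space of identical particles.

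## 1 Introduction

Consider a few classical particles in weak contact with an environment. If the environment is an ideal heat bath, their state is canonical. Sasa, Hiura, Nakagawa, and Yoshida [1] showed that quasi-static works and the Gibbs–Helmholtz relation then fix the free energy, including the Gibbs factorial $N!$. Their argument uses a quasi-static decomposition, with the free energy of the decomposed system taken to be the sum over its parts. For a small system, however, the canonical distribution is itself a hypothesis. The surroundings may be finite, their temperature may vary from run to run, and the dynamics need not be ergodic. We ask whether thermodynamics fixes $N!$ when nothing is known about the ensemble.

We study $N$ identical particles of unit mass with the Hamiltonian

$$H_U(\Gamma)=\tfrac12|\mathbf p|^2+U(\mathbf r).\tag{1}$$

The environment assigns to each potential $U$ an unknown equilibrium density $\rho_U$, with expectation $\langle\cdot\rangle_U$, and an unknown free energy $F(U)$. We impose two conditions.

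The first is the minimum work principle. We isolate the system in equilibrium, drive it with pair potentials, switch the potential to $U'$, and let it equilibrate again. If $\phi$ is the phase-space map generated by the driving, the mean work must satisfy

$$\langle H_{U'}\circ\phi-H_U\rangle_U\ \ge\ F(U')-F(U).\tag{2}$$

The second is additivity. If a system is decomposed into ideal gases $Y^{\rm L}$ and $Y^{\rm R}$ with fixed particle numbers in disjoint containers, then

$$F(Y^{\rm L}\oplus Y^{\rm R})=F(Y^{\rm L})+F(Y^{\rm R}).\tag{3}$$

Both conditions are required only for $N\le N_*$, where $2\le N_*\le\infty$ is arbitrary. Precise definitions are given in Sec. 2.1.

Our main result is that (2) and (3) hold if and only if, for all $N\le N_*$ and all $U$,

$$\rho_U=\int\mu(d\beta)\,\frac{e^{-\beta H_U}}{Z_\beta(U)},\tag{4}$$

$$F(U)=-\int\mu(d\beta)\,\frac1\beta\log\frac{Z_\beta(U)}{N!}+cN.\tag{5}$$

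Here $Z_\beta(U)=\int d\Gamma\,e^{-\beta H_U}$, $c$ is a constant, and $\mu$ is a probability measure on $(0,\infty)$ with $\int\beta^{-2}\mu(d\beta)<\infty$. The pair $(\mu,c)$ is unique and is independent of $N$ and $U$. The coefficient of $\log N!$ in (5) is the kinetic temperature $k_{\rm B}\bar T=\langle|p_1|^2\rangle_U/3$. The measure $\mu$ is concentrated at one temperature if and only if

$$\langle|p_1|^4\rangle_U=\tfrac53\langle|p_1|^2\rangle_U^2\tag{6}$$

for one particle in one potential.

The result of Ref. [1] is the case in which $\rho_U$ is assumed to be canonical. Its premise on quasi-static works then implies (2), as shown in Sec. 2.2. The Gibbs–Helmholtz relation is needed only to choose the constants of different baths as $c=c_0k_{\rm B}T$.

We also show that the conclusion is stable. Let $N_*=\infty$, and suppose that (2) holds while (3) holds only up to an error $\varepsilon$. Then, for some $c$ and some probability measure $\mu$ on $(0,\infty]$,

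$$\left|F(U)+\int\mu(d\beta)\,\frac1\beta\log\frac{Z_\beta(U)}{N!}-cN\right|\le13\varepsilon\tag{7}$$

for all $N$ and $U$. The integrand at $\beta=\infty$ is read as $-\min U$. The bound does not grow with $N$. It therefore distinguishes $\log N!$ from $N\log N$, unless $\mu$ is concentrated at zero temperature.

The decomposition of Ref. [1] uses an $N$-body potential. Tasaki [2] obtained the same result with one- and two-body potentials, using a process of Horowitz and Parrondo [3]. Other derivations of $N!$ rely on fluctuation theorems or on measurement and feedback [4,5]. All of these start from the canonical distribution. In a separate line of work, Gibbs states are derived from the second law through passivity [6–10], without addressing the dependence of $F$ on $N$. Here the distribution and the factorial follow together, using only pair potentials and a bounded number of particles.

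In Sec. 2, we give the setup and show that (4) and (5) satisfy the two conditions. Section 3 contains the converse and the derivation of (7). Binary mixtures are treated in Sec. 4. In Sec. 5, we discuss related approaches and the limits of the argument.

## 2 Preliminaries

### 2.1 Setup

Let $z_i=(r_i,p_i)\in\mathbb R^6$ and $\Gamma=(z_1,\dots,z_N)$. We write $\mathbf r$ and $\mathbf p$ for the collections of positions and momenta. A function is *symmetric* if it is invariant under permutations of the particles. The letter $C$ denotes positive constants, and $C_b^\infty$ is the set of smooth functions that are bounded together with all their derivatives.

A potential is *admissible* if it is continuous and symmetric, and satisfies

$$C^{-1}|\mathbf r|^2-C\le U(\mathbf r)\le C(1+|\mathbf r|^2)\tag{8}$$

for some $C$. A *pair potential* has the form $\sum_iu(r_i)+\sum_{i<j}v(r_i,r_j)$ with symmetric $v$. Let $\mathcal U_N$ be any set of admissible potentials that contains all admissible pair potentials. For each $U\in\mathcal U_N$, we assume that $F(U)$ is a real number and that $\rho_U$ is a symmetric probability density with $\langle H_U^2\rangle_U<\infty$.

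A *driving* is a finite, possibly empty, sequence of time intervals. In each interval the potential is $|\mathbf r|^2/2+W$, with a pair potential $W\in C_b^\infty$. Condition (2) is required for all drivings and all $U,U'\in\mathcal U_N$.

As in Ref. [1], hard walls are limits of soft ones. A *walled system* $Y$ is a family $U_\kappa=w+\kappa V\in\mathcal U_N$, $\kappa\ge1$. Here $w$ is bounded, continuous, and symmetric. The confining potential $V\ge0$ is admissible, and its zero set $\mathcal D$ is a nonempty finite union of closed cuboids in $\mathbb R^{3N}$. We set $F(Y)=\lim_{\kappa\to\infty}F(U_\kappa)$. We show in Sec. 3.3 that (2) makes this limit exist and be finite.

An ideal gas in a container $D\subset\mathbb R^3$, itself a finite union of closed cuboids, has $w=\sum_iu(r_i)$ and $V=\sum_i{\rm dist}(r_i,D)^2$. For two such gases in disjoint containers, the decomposed system $Y^{\rm L}\oplus Y^{\rm R}$ has $N=N^{\rm L}+N^{\rm R}$ particles. Its external potential $u$ agrees with $u^{\rm L}$ on $D^{\rm L}$ and with $u^{\rm R}$ on $D^{\rm R}$, and

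$$V=\sum_i{\rm dist}(r_i,D^{\rm L}\cup D^{\rm R})^2+\Big(\sum_i\theta(r_i)-N^{\rm L}\Big)^2.\tag{9}$$

The function $\theta$ is bounded and continuous, and equals $1$ on $D^{\rm L}$ and $0$ on $D^{\rm R}$. The last term of (9) is the familiar charging energy, so $V$ is a pair potential. It vanishes exactly when $N^{\rm L}$ particles are in $D^{\rm L}$ and the others are in $D^{\rm R}$.

The configurational density of states of a walled system is the measure

$$\omega_Y(A)=|\{\mathbf r\in\mathcal D:w(\mathbf r)\in A\}|.$$

Counting the choices of the particles in $D^{\rm L}$, we obtain

$$\omega_{Y^{\rm L}\oplus Y^{\rm R}}=\frac{N!}{N^{\rm L}!\,N^{\rm R}!}\ \omega_{Y^{\rm L}}*\omega_{Y^{\rm R}},\tag{10}$$

where $*$ denotes convolution. For an admissible $U$, we define $\omega_U$ in the same way, with $\mathbb R^{3N}$ and $U$ in place of $\mathcal D$ and $w$. We write $\omega_{U,R}$ when $\mathbf r$ is restricted to $[-R,R]^{3N}$.

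### 2.2 Derivation of (2) and (3) from (4) and (5)

Comparison with Gaussian integrals gives

$$|\log Z_\beta|\le C(1+\beta+|\log\beta|)\tag{11}$$

for each admissible potential and each hard wall limit. Hence the integral in (5) converges. The canonical expectation of $(H_U-\min U)^2$ is at most $C\beta^{-2}$ for $\beta\le1$, and it decreases with $\beta$. Thus (4) satisfies $\langle H_U^2\rangle_U<\infty$.

For any density $\sigma$, the Gibbs inequality reads

$$\int d\Gamma\,\sigma H_{U'}+\beta^{-1}\int d\Gamma\,\sigma\log\sigma\ge-\beta^{-1}\log Z_\beta(U').$$

We take for $\sigma$ the image under $\phi$ of the canonical density of $U$. By Liouville's theorem, the entropy is unchanged. The canonical mean work is therefore at least $-\beta^{-1}\log[Z_\beta(U')/Z_\beta(U)]$, which is the quasi-static work of Ref. [1]. Averaging over $\mu$ gives (2).

By (10), the hard wall limit of $Z_\beta/N!$ factorizes under decomposition. Monotone convergence then gives (3).

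### 2.3 Phase volume and rearrangement

For a density of states $\omega$, the phase volume below the energy $E$ is

$$\Omega_\omega(E)=\gamma_N\int(E-e)_+^{3N/2}\,\omega(de),\tag{12}$$

where $\gamma_N$ is a constant. This function is continuous, and it is strictly increasing above $e_0(\omega)=\min{\rm supp}\,\omega$. Let $E_\omega(s)$, $s\ge0$, be its inverse. We abbreviate the subscripts $\omega_U$, $\omega_Y$, and $\omega_{U,R}$ to $U$, $Y$, and $U,R$. For admissible $U$ and compactly supported $\omega$,

$$C^{-1}s^{1/(3N)}-C\le E_U(s)\le C(1+s^{1/(3N)}),\qquad|E_\omega(s)|\le C(1+s^{2/(3N)}).\tag{13}$$

We write $\omega'\succeq\omega$ if $\omega'((-\infty,e])\ge\omega((-\infty,e])$ for all $e$. This order is preserved by convolution, and it implies $E_{\omega'}\le E_\omega$.

Let $\varrho$ be the decreasing rearrangement of a probability density $\rho$. That is, $\varrho$ is the nonincreasing function on $(0,\infty)$ with $|\{\varrho>t\}|=|\{\rho>t\}|$ for all $t>0$. Among sets of a given volume, only a sublevel set of $H_U$ minimizes the integral of $H_U$. Applying this to the sets $\{\rho>t\}$ and integrating over $t$, we obtain the Hardy–Littlewood inequality

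$$\int d\Gamma\,\rho H_U\ge\int_0^\infty ds\,\varrho(s)E_U(s).\tag{14}$$

When the two sides are finite, they are equal if and only if $\rho=\varrho(\Omega_U(H_U))$ almost everywhere.

## 3 Derivation of the main result (4) and (5)

### 3.1 Outline

Let $\varrho_U$ be the decreasing rearrangement of $\rho_U$. In Sec. 3.2, we derive from (2) that

$$\rho_U=\varrho_U(\Omega_U(H_U)),\qquad F(U')-F(U)\le\int_0^\infty ds\,\varrho_U(E_{U'}-E_U).\tag{15}$$

In Sec. 3.3, we deduce that there is a real function $\Phi_N$ of nonzero, compactly supported measures such that

$$F(Y)=\Phi_N(\omega_Y),\qquad\Phi_N(\delta_e*\omega)=\Phi_N(\omega)+e,\qquad\Phi_N(\omega')\le\Phi_N(\omega)\ \text{ if }\omega'\succeq\omega.\tag{16}$$

The Gibbs factorial follows already from (3) and (16). One particle in disjoint cuboids with volumes $V_j$ and constant potentials $e_j$ has $\omega=\sum_jV_j\delta_{e_j}$. Every nonzero measure with finite support arises in this way. A free ideal gas in a container of unit volume has $\omega=\delta_0$. For finitely supported $\omega$ and $\omega'$, (3) and (10) thus give

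$$\Phi_2(2\,\omega*\omega')=\Phi_1(\omega)+\Phi_1(\omega'),\tag{17}$$

$$\Phi_N(N\omega)=\Phi_1(\omega)+\Phi_{N-1}(\delta_0).\tag{18}$$

Put $c_1=\Phi_1(\delta_0)$ and $G=\Phi_1-c_1$. Applying (17) to the pairs $(\omega,\omega')$ and $(\omega*\omega',\delta_0)$, and using (16), we find

$$G(\omega*\omega')=G(\omega)+G(\omega'),\qquad G(\delta_e)=e,\qquad G(\omega')\le G(\omega)\ \text{ if }\omega'\succeq\omega.\tag{19}$$

Since $G(\omega/N)+G(\delta_0/(N-1)!)=G(\omega/N!)$, induction on (18) yields

$$\Phi_N(\omega)=G(\omega/N!)+c_1N.\tag{20}$$

The factorial has appeared before any temperature has been introduced.

In Sec. 3.4, we show that every solution of (19) has the form

$$G(\omega)=q\,e_0(\omega)-\int\nu(d\beta)\log L_\omega(\beta),\qquad L_\omega(\beta)=\int e^{-\beta e}\,\omega(de).\tag{21}$$

Here $\nu$ is a unique finite measure on $[0,\infty)$, and $q=1-\int\beta\,\nu(d\beta)\ge0$. In Sec. 3.5, we exclude the zero and infinite temperature parts of (21) and identify $\rho_U$.

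### 3.2 Derivation of (15)

**Limits of drivings.** We say that $\phi_n\to\phi$ *dominatedly* if the convergence is locally uniform and $|\phi_n(\Gamma)|\le C(1+|\Gamma|)$ with $C$ independent of $n$. Let $\mathcal M$ be the smallest set of maps that contains all drivings and is closed under such limits.

Composition on either side with a fixed continuous map of linear growth preserves dominated limits. Applying this to one factor at a time, we see that $\mathcal M$ is closed under composition. By (8) and dominated convergence, (2) holds for every $\phi\in\mathcal M$.

Let $\mathfrak g$ be the set of symmetric $K\in C_b^\infty$ whose Hamiltonian flow belongs to $\mathcal M$ at all positive and negative times. For functions in $C_b^\infty$, the Trotter product formula and the group commutator formula converge uniformly on phase space. Hence $\mathfrak g$ is a Lie algebra under the Poisson bracket.

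Gronwall's inequality gives one more closure property. A symmetric $K\in C_b^\infty$ belongs to $\mathfrak g$ if $\nabla K$ is a locally uniform limit of uniformly bounded gradients of elements of $\mathfrak g$.

**One-body generators.** Applying $|\mathbf r|^2/2+tW/\tau$ for a time $\tau\to0$ produces the kick $\mathbf p\mapsto\mathbf p-t\nabla W$. Thus every pair potential $W\in C_b^\infty$ belongs to $\mathfrak g$.

For a function $a$ on $\mathbb R^6$, we write $\hat a=\sum_ia(z_i)$, so that $\{\hat a,\hat b\}=\widehat{\{a,b\}}$. The harmonic potential alone generates $(\mathbf r,\mathbf p)\mapsto(\mathbf p,-\mathbf r)$ in time $\pi/2$, and the inverse map in time $3\pi/2$. Conjugating kicks by this rotation shows that $\sum_iu(p_i)\in\mathfrak g$ for $u\in C_b^\infty$.

The complexification of $\mathfrak g$ therefore contains $\hat e_{k,0}$ and $\hat e_{0,l}$, where $e_{k,l}=\exp[i(k\cdot r+l\cdot p)]$. We have

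$$\{e_{k,l},e_{k',l'}\}=(l\cdot k'-k\cdot l')\,e_{k+k',\,l+l'}.$$

One bracket gives $\hat e_{k,l}$ when $k\cdot l\ne0$. If $k\cdot l=0$ and $l\ne0$, we obtain it as a multiple of $\{\hat e_{k-l,l},\hat e_{l,0}\}$.

Now let $a$ be smooth with compact support. Fourier series show that every periodization of $a$ gives an element of $\mathfrak g$. Sending the period to infinity, we find $\hat a\in\mathfrak g$.

**Many-body generators.** Let $O_1,\dots,O_n\subset\mathbb R^6$ be disjoint bounded open sets, let $S_j\subset O_j$ be compact, and let $b_j$ be smooth. We claim that there are $a_j\in C_c^\infty(O_j)$ such that

$$a_j=b_j\ \text{ on }S_j,\qquad\hat a_1\hat a_2\cdots\hat a_n\in\mathfrak g.\tag{22}$$

The case $n=1$ has just been shown. Let $x$ be the first position coordinate and $p_x$ its conjugate momentum, and choose $B_j$ with $\partial B_j/\partial p_x=b_j$.

For $n=2$, take $\xi_j\in C_c^\infty(O_j)$ equal to $B_j$ near $S_j$. Take also $a(r)\in C_b^\infty$ equal to $x$ on $O_1\cup O_2$. Then $\hat a^2$ is a pair potential. Because the supports of $\xi_1$ and $\xi_2$ are disjoint,

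$$\{\{\hat a^2,\hat\xi_1\},\hat\xi_2\}=2\,\hat a_1\hat a_2,\qquad a_j=\partial\xi_j/\partial p_x.$$

For the step from $n\ge2$ to $n+1$, the cases $n$ and $2$ provide elements $\hat a_1\cdots\hat a_{n-1}\hat f$ and $\hat g\,\hat a_{n+1}$ of $\mathfrak g$. Here $f,g\in C_c^\infty(O_n)$ can be chosen with $f=x$ and $g=B_n$ near $S_n$. The bracket of the two elements is

$$\hat a_1\cdots\hat a_{n-1}\,\widehat{\{f,g\}}\,\hat a_{n+1},$$

and $\{f,g\}=b_n$ on $S_n$. This proves (22).

**Exchange of blocks.** We divide $[-R,R]^6$ into equal cubic cells. A *block* is the set of $\Gamma$ for which $N$ specified distinct cells contain one particle each. All blocks have the same volume. Two blocks are *adjacent* if they differ by moving one particle to a neighboring empty cell.

Consider adjacent blocks with cells $Q_1,Q_2,\dots,Q_N$ and $Q_1',Q_2,\dots,Q_N$. The set $Q_1\cup Q_1'$ is the product of a four-dimensional cube and a rectangle in one canonical plane. Let $y$ be the coordinate in this plane, measured from the center of the rectangle.

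Choose a norm $\|y\|$, smooth away from the origin, whose unit ball lies inside the rectangle and almost fills it. Let $A$ be the area of this ball, and put $\zeta=A\|y\|^2/2$. An orbit of $\zeta$ encloses the area $2\zeta$, so its period is $2$. By central symmetry, the time-one flow of $\zeta$ is $y\mapsto-y$. This map exchanges $Q_1$ and $Q_1'$.

We apply (22) with $n=N$, taking for $O_1,\dots,O_N$ the interiors of $Q_1\cup Q_1',Q_2,\dots,Q_N$. We require $a_1=\zeta$ near the product of $\{\eta\le\|y\|\le1\}$, with $\eta>0$ small, and a slightly reduced four-dimensional cube. For $j\ge2$, we require $a_j=1$ on almost all of $Q_j$.

The generator $\hat a_1\cdots\hat a_N$ is supported in the union of the two blocks. Outside a subset of arbitrarily small volume, its flow leaves $N-1$ particles fixed and moves the remaining one by the flow of $\zeta$. Its time-one map thus exchanges the two blocks up to this subset, and it is the identity elsewhere.

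Any two blocks are joined by a chain of adjacent blocks. The transpositions of adjacent blocks therefore generate all permutations of the blocks. Consequently, each such permutation is realized, up to an arbitrarily small volume, by a volume-preserving $\phi\in\mathcal M$ that is the identity outside the blocks.

**Optimal rearrangement.** We choose the permutation that sends the blocks, in order of decreasing $\rho_U$-probability, to the blocks in order of increasing $\max H_{U'}$. The exceptional set contributes arbitrarily little to the final energy, because $\rho_U$ is integrable and $H_{U'}$ is bounded on $B=[-R,R]^{6N}$.

Now let the cell size tend to zero. The blocks exhaust $B$ in volume, the block averages of $\rho_U$ converge in $L^1(B)$, and $H_{U'}$ is uniformly continuous on $B$. Since rearrangement is an $L^1$ contraction, we obtain

$$\inf_{\phi\in\mathcal M}\langle H_{U'}\circ\phi\rangle_U\le\int_0^{|B|}ds\,\varrho^B(s)E^B(s)+\int_{B^c}d\Gamma\,\rho_UH_{U'}.$$

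Here $\varrho^B$ is the decreasing rearrangement of $\rho_U$ on $B$, and $E^B$ is the increasing rearrangement of $H_{U'}$ on $B$.

As $R\to\infty$, the last term vanishes, $\varrho^B\uparrow\varrho_U$, and $E^B\downarrow E_{U'}$. The set $B$ contains the centered cube of volume $s$, so $|E^B(s)|\le C(1+s^{1/(3N)})$ uniformly in $R$. This bound is integrable against $\varrho_U$, by (13) and (14). Dominated convergence and (2) now give

$$F(U')-F(U)\le\int_0^\infty ds\,\varrho_UE_{U'}-\langle H_U\rangle_U.$$

For $U'=U$, this forces equality in (14). Both statements in (15) follow.

### 3.3 Derivation of (16)

By (15), we have $\int\varrho_UE_U^2\,ds=\langle H_U^2\rangle_U<\infty$. Hence (13) shows that $E_\omega$ is integrable against $\varrho_U$ for every compactly supported $\omega$.

Let $Y$ be a walled system. By (2) with the empty driving, $F(U_\kappa)$ is nondecreasing in $\kappa$. Moreover, $E_{U_\kappa}\uparrow E_Y$ pointwise. This includes $s=0$, because $\mathcal D$ is the closure of its interior. For any $U\in\mathcal U_N$, (15) then gives

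$$F(Y)-F(U)\le\int_0^\infty ds\,\varrho_U(E_Y-E_U)<\infty.\tag{23}$$

In the other direction, we claim that for every real $\eta$,

$$E_U\le E_Y+\eta\quad\Longrightarrow\quad F(U)\le F(Y)+\eta.\tag{24}$$

By (15), we have $F(U)-F(U_\kappa)\le\sup_s(E_U-E_{U_\kappa})$. For $\kappa\ge\kappa_1$, the lower bound (8) on $V$ gives

$$E_{U_\kappa}(s)\ge C^{-1}\sqrt{\kappa_1}\,s^{1/(3N)}-C'(\kappa_1).$$

By (13), we can choose $\kappa_1$ and then $s_0$ so that $E_U-E_{U_\kappa}\le\eta$ for all $s\ge s_0$ and $\kappa\ge\kappa_1$. On $[0,s_0]$, the convergence $E_{U_\kappa}\uparrow E_Y$ is uniform by Dini's theorem. Letting $\kappa\to\infty$ proves (24).

We apply (24) to the soft potentials of a second walled system $Y'$. It follows that $E_{Y'}\le E_Y+\eta$ implies $F(Y')\le F(Y)+\eta$. Thus $F(Y)$ depends only on $\omega_Y$, and the shift and order properties in (16) hold for walled systems. In particular, it does not matter whether a system is decomposed by (9) or by the potential of Ref. [1].

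Every nonzero measure with finite support equals $\omega_Y$ for some $N$-particle system, as in (18). This defines $\Phi_N$ on such measures. For a compactly supported $\omega$, let $\omega^{(h)}$ be obtained by rounding energies down to the lattice $h\mathbb Z$. Then

$$\omega^{(h)}\succeq\omega\succeq\delta_h*\omega^{(h)}.\tag{25}$$

We define $\Phi_N(\omega)=\lim\Phi_N(\omega^{(h)})$ along $h=2^{-n}$. By (25), the relations (16), (23), and (24) extend to all such $\omega$. The relations (20) and (21) extend in the same way, once they are known for finite supports.

For later use, we define for every admissible $U'$ the decreasing limit

$$\tilde F(U')=\lim_{R\to\infty}\Phi_N(\omega_{U',R}).$$

Since $E_{U',R}\downarrow E_{U'}$, (23) gives $\tilde F(U')-F(U)\le\int\varrho_U(E_{U'}-E_U)\,ds$. On the other hand, (24) gives $F(U)\le\tilde F(U)$. Together with (14), these imply

$$\tilde F(U)=F(U),\qquad\tilde F(U')-\tilde F(U)\le\langle U'-U\rangle_U\tag{26}$$

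for every $U\in\mathcal U_N$ and every admissible $U'$.

### 3.4 Derivation of (21)

The formula (21) is a version, for unnormalized measures, of the representation of monotone additive statistics by Mu, Pomatto, Strack, and Tamuz [11]. We follow their use of the Riesz theorem, and obtain the required monotonicity from a theorem of Pólya [12]. This theorem states that if a real polynomial $A$ is positive on $[0,\infty)$, then $(1+x)^nA$ has nonnegative coefficients for all large $n$.

Fix $h>0$, and identify the measure $\sum_jP_j\delta_{jh}$ with the polynomial $P(x)=\sum_jP_jx^j$. Convolution becomes multiplication, and $L_\omega(\beta)=P(e^{-\beta h})$. The relation $P\succeq P'$ means that the power series $(P-P')/(1-x)$ has nonnegative coefficients. Let $\mathcal P$ be the set of polynomials with nonnegative coefficients and a positive constant term.

Let $\Delta$ be any polynomial that is positive on $[0,1]$, and put

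$$A_M(x)=\Delta(x)-(1-x)x^M.$$

For large $M$, this is positive on $[0,\infty)$. Indeed, $0\le(1-x)x^M\le1/(M+1)$ on $[0,1]$. On a short interval $[1,1+\eta]$, we have $A_M\ge\Delta>0$. For $x\ge1+\eta$, the term $(x-1)x^M$ exceeds $|\Delta(x)|$. Hence there is $Q=(1+x)^n$ with $QA_M\in\mathcal P$.

First, take $\Delta=P-P'$, where $P,P'\in\mathcal P$ and $P>P'$ on $[0,1]$. Then

$$\frac{QP-QP'}{1-x}=\frac{QA_M}{1-x}+x^MQ$$

has nonnegative coefficients. Thus $QP\succeq QP'$, and (19) gives $G(P)\le G(P')$.

Second, $A_M=(QA_M)/Q$ approximates $\Delta$ uniformly on $[0,1]$. By the Weierstrass theorem, the additive group

$$\mathcal L=\{\log P-\log P':P,P'\in\mathcal P\}$$

is therefore dense in $C[0,1]$. It contains the constants.

By (19), the formula $\Lambda(\log P-\log P')=G(P')-G(P)$ defines an additive function on $\mathcal L$. We have just shown that $\Lambda(f)\ge0$ when $f>0$. Hence $\Lambda$ is linear on constants, and $|\Lambda(f)|\le\Lambda(1)\|f\|_\infty$. It extends uniquely to a positive linear functional on $C[0,1]$. The Riesz theorem gives a unique finite measure $\nu_h$ on $[0,1]$ such that

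$$G(P)=-\int\nu_h(dx)\log P(x),\qquad P\in\mathcal P.$$

Since $x+\eta\succeq x$ for $\eta>0$, we have $-\int\log(x+\eta)\,d\nu_h\le G(\delta_h)=h$. Letting $\eta\downarrow0$ gives $\int(-\log x)\,d\nu_h\le h$. In the variable $\beta=-h^{-1}\log x$, we thus obtain a finite measure $\nu$ on $[0,\infty)$ with $\int\beta\,d\nu\le1$.

By uniqueness, the spacings $h$ and $h/2$ give the same $\nu$. For a measure $\omega$ on a dyadic lattice, with $e_0=e_0(\omega)$, we therefore have

$$G(\omega)=e_0+G(\delta_{-e_0}*\omega)=e_0-\int\nu(d\beta)\,[\beta e_0+\log L_\omega(\beta)].$$

This is (21). Both sides of (21) have the shift and order properties, so (25) extends it to the remaining measures.

### 3.5 Derivation of (4) and (5)

We substitute (20) and (21) into the definition of $\tilde F$. Monotone convergence gives

$$\tilde F(U)=q\min U-\int\nu(d\beta)\log\frac{L_{\omega_U}(\beta)}{N!}+c_1N.\tag{27}$$

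For one particle in $U=|r|^2/2$, the left-hand side is finite by (26), while $L_{\omega_U}=(2\pi/\beta)^{3/2}$. Hence $\nu(\{0\})=0$ and $\int|\log\beta|\,d\nu<\infty$. By (11), the expression (27) is then finite for every admissible $U$. We put $\mu(d\beta)=\beta\,\nu(d\beta)$.

Next, we take $U'=U+tW$ in (26), with $W$ bounded, continuous, and symmetric. The function $\tilde F(U+tW)-t\langle W\rangle_U$ has a maximum at $t=0$.

For the harmonic one-particle system, $\min(U+tW)$ has derivative $W(0)$ at $t=0$. Differentiating (27), we obtain

$$\langle W\rangle_U=qW(0)+\int\mu(d\beta)\,\langle W\rangle^{\rm can}_{\beta,U},$$

where the last expectation is canonical. The position distribution thus has an atom of weight $q$ at the origin. Because $\rho_U$ is a density, $q=0$, and $\mu$ is a probability measure.

Now (5) follows from (27) and $Z_\beta=(2\pi/\beta)^{3N/2}L_{\omega_U}$, with

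$$c=c_1+\tfrac32\int\nu(d\beta)\log(2\pi/\beta).$$

The uniqueness of $\nu$ gives that of $\mu$ and $c$.

With $q=0$, the same differentiation applies to every $U\in\mathcal U_N$. It shows that the two sides of (4) have the same position distribution. By (15), both sides have the form $f(H_U)$ with a nonincreasing $f$. Normalization gives $f(E)\le1/\Omega_U(E)=O(E^{-3N})$.

The position density of $f(H_U)$ is a constant times $I_f(U(\mathbf r))$, where

$$I_f(u)=\int_0^\infty dK\,K^{3N/2-1}f(u+K).$$

This function is finite and continuous for $u>\min U$. The two functions $I_f$ therefore agree on the whole of that range.

For even $N$, differentiating $3N/2$ times recovers $f$ almost everywhere. For odd $N$, we first form $\int_0^\infty dK\,K^{-1/2}I_f(u+K)$. This is proportional to an iterated integral of $f$ of integer order $(3N+1)/2$, and it converges because $3N>(3N+1)/2$. Differentiation again recovers $f$. This proves (4).

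Finally, (4) gives

$$\langle|p_1|^2\rangle_U=3\int\beta^{-1}d\mu,\qquad\langle|p_1|^4\rangle_U=15\int\beta^{-2}d\mu.$$

The second integral is finite because $\langle H_U^2\rangle_U<\infty$. The relation (6) states that $\beta^{-1}$ has zero variance under $\mu$.

### 3.6 Derivation of (7)

Sections 3.2 and 3.3 do not use (3), so (16) and (26) remain valid. The equalities (17) and (18) now hold within $\varepsilon$. For $G_0=\Phi_1-\Phi_1(\delta_0)$, it follows that

$$|G_0(\omega*\omega')-G_0(\omega)-G_0(\omega')|\le2\varepsilon.$$

Following Hyers [13], we define $G(\omega)=\lim_n2^{-n}G_0(\omega^{*2^n})$. The terms with indices $n$ and $n+1$ differ by at most $2^{-n}\varepsilon$. Thus the limit exists and $|G-G_0|\le2\varepsilon$. The function $G$ satisfies (19) exactly, and hence has the form (21).

By (18), there are numbers $c_N$ such that

$$|\Phi_N(\omega)-G(\omega/N!)-c_N|\le3\varepsilon.$$

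We apply the approximate form of (3) to free gases of $N$ and $N'$ particles in unit volumes. By (10), the terms containing $G$ cancel, and we obtain $|c_{N+N'}-c_N-c_{N'}|\le10\varepsilon$.

By Fekete's lemma, $c_N/N$ converges to some $\bar c$. Dividing $|c_{nN}-nc_N|\le10(n-1)\varepsilon$ by $n$ and letting $n\to\infty$ gives $|c_N-\bar cN|\le10\varepsilon$.

Thus (20) holds within $13\varepsilon$, with $\bar c$ in place of $c_1$, and so does (27). As before, finiteness gives $\nu(\{0\})=0$ and $\int|\log\beta|\,d\nu<\infty$. Setting $\mu(d\beta)=\beta\,\nu(d\beta)+q\,\delta_\infty(d\beta)$, we obtain (7).

## 4 Free energy of binary mixtures

We now consider $N^A$ particles of type A and $N^B$ of type B, with $N^A+N^B\le N_*$. Rescaling the coordinates makes both masses equal to one. Symmetry is required only within each type, and pair potentials may depend on the types. As in Ref. [1], this expresses that the two types can be told apart by an operation. The potential (9) now has one charging term for each type, and (10) has one binomial coefficient for each type.

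In Sec. 3.2, we replace the one-particle phase space by two disjoint copies of $\mathbb R^6$. Kicks can act on each copy separately, and the proof of (22) is unchanged. A block consists of $N^A$ cells of the first copy and $N^B$ cells of the second. Any two blocks are still joined by adjacent ones. Sections 3.2 and 3.3 therefore give functions $\Phi_{N^A,N^B}$ with the properties (16).

The pure systems give two solutions $G_A$ and $G_B$ of (19). Decomposing one A particle from one B particle, we obtain

$$\Phi_{1,1}(\omega*\omega')=\Phi_{1,0}(\omega)+\Phi_{0,1}(\omega').$$

Comparison of the pairs $(\omega,\delta_0)$ and $(\delta_0,\omega)$ shows that $G_A=G_B$. The two types thus share the same law of the temperature. This is the zeroth law in the present setting.

For $N^A\ge1$, the relation (18) becomes

$$\Phi_{N^A,N^B}(N^A\omega)=\Phi_{1,0}(\omega)+\Phi_{N^A-1,N^B}(\delta_0).$$

Induction on $N^A$ gives (20) with $N^A!N^B!$ in place of $N!$ and a constant linear in $N^A$ and $N^B$. Repeating Sec. 3.5, we obtain (4) and

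$$F(U)=-\int\mu(d\beta)\,\frac1\beta\log\frac{Z_\beta(U)}{N^A!\,N^B!}+c_AN^A+c_BN^B.\tag{28}$$

The converse follows as in Sec. 2.2.

## 5 Concluding remarks

We have shown that the minimum work principle and additivity determine the equilibrium state and the free energy, up to the law $\mu$ and the constant $c$. The Gibbs factorial arises in (20), before the form of the ensemble is known. It is therefore not a feature of the canonical distribution.

The requirement $N_*\ge2$ cannot be weakened. Take any bounded, nonincreasing probability density $\varrho$ with compact support. By (14), the choice $\rho_U=\varrho(\Omega_U(H_U))$ and $F(U)=\int\varrho E_U\,ds$ satisfies (2), although it is not of the form (4). A second particle removes this freedom, because one particle in a suitable potential can reproduce the configurational density of states of two.

In Refs. [6–9], the canonical form is selected by applying passivity to products of states. Reference [10] instead uses a single system and an auxiliary machine. We have made no assumption of statistical independence, and this is why mixtures appear. Indeed, (4) gives ${\rm Cov}(|p_1|^2,|p_2|^2)=9\,{\rm Var}_\mu(\beta^{-1})$, so independence of two separated particles forces a single temperature. Mixtures of canonical distributions are known as superstatistics [14]. Within our setup, they are the only ensembles with an additive free energy that obeys (2). In particular, an ensemble with bounded energy, such as that produced by a finite isolated bath, has no such free energy.

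The approximation of volume-preserving rearrangements by Hamiltonian maps goes back to Katok [15]; see also Ref. [16]. Kazandjian, Pozzoli, and Sigalotti [17] studied it for mechanical Hamiltonians controlled through their potentials. Kicks, harmonic rotations, and commutators are standard tools in that subject. What Sec. 3.2 adds is a construction that respects permutation symmetry, uses only pair potentials, and controls the mean energy.

Our argument has limits. It assumes equilibrium densities with finite energy variance, and it treats singular repulsions, like hard walls, only as limits of continuous potentials. The drivings may be strong and long, and we have given no bound on their cost. Finally, Sec. 3.2 relies on the classical phase space, so the corresponding classification for quantum particles requires a different argument.
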